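\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\up}{\overline{A}}
\newcommand{\low}{\underline{A}}

\begin{document}

\title[L\'evy processes switching at zero]{Weak and strong solutions for L\'evy processes switching at zero, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic equation of a process that moves like one L\'evy process when it is nonnegative and like another when it is negative. For any two L\'evy processes that are not compound Poisson, we give necessary and sufficient conditions for weak existence and for uniqueness in law, and we construct the solution explicitly. Both conditions hold in the case of unbounded variation. For two multiples of a stable process of index in $(1,2)$, we also determine exactly when the solution is strong. It can fail to be so, even without positive jumps. We apply the results to L\'evy-type operators with discontinuous coefficients and to insurance risk models.
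\end{abstract}

\maketitle

\section{Introduction and results}

Let $X=(X_t)_{t\geq 0}$ be a L\'evy process in $\reals^m$, with $\e[\ee^{\ii\theta\cdot X_t}]=\ee^{-t\Psi(\theta)}$, and let $X^+$ and $X^-$ be two real linear functions of $X$. Thus $X^+$ and $X^-$ are real L\'evy processes with an arbitrary dependence, and the signs are only labels. We assume throughout that neither of them is a compound Poisson process or zero. For $x\in\reals$, consider the equation
\begin{equation}\label{E:sde}
U_t = x+\int_0^t \ind_{\{U_{s-}\geq 0\}}\,\dd X^+_s+\int_0^t \ind_{\{U_{s-}<0\}}\,\dd X^-_s .
\end{equation}
A \emph{weak solution} is a c\`adl\`ag adapted process $U$ satisfying \eqref{E:sde} on some filtered probability space on which $X$ is an $(\mathcal F_t)$-L\'evy process. It is \emph{strong} if it is adapted to the completed filtration of $X$.

A real L\'evy process started at $0$ is \emph{regular upwards} (\emph{downwards}) if it enters $(0,\infty)$ (respectively $(-\infty,0)$) immediately. It \emph{creeps downwards} if, for some $y>0$, it is at $-y$ with positive probability at its first passage time below $-y$. We will use two conditions:
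\begin{itemize}
\item[(E)] $X^-$ is regular downwards, or $X^+$ does not creep downwards;
\item[(R)] $X^+$ is regular downwards, or $X^-$ is regular upwards.
\end{itemize}
Let $Z$ and $\hat Z$ be independent copies of $X$, and put
$$
I_a=\inf_{u\leq a}Z^+_u,\qquad S_b=\sup_{u\leq b}\hat Z^-_u,\qquad F(a,b)=x+I_a+S_b ,
$$
\begin{equation}\label{E:clock}
A_t=\int_0^t \ind_{\{F(a,t-a)\geq 0\}}\,\dd a,\qquad B_t=t-A_t .
\end{equation}

We begin with weak solutions.

\begin{theorem}\label{T:weak}
Equation~\eqref{E:sde} has a weak solution for every $x$ if and only if \textup{(E)} holds. Uniqueness in law holds for every $x$ if and only if \textup{(R)} holds. Under \textup{(R)}, every weak solution satisfies
\begin{equation}\label{E:law}
\Big(U_t,\;X_t,\;\int_0^t\ind_{\{U_s\geq0\}}\dd s\Big)_{t\geq0}
\overset{d}{=}
\Big(x+Z^+_{A_t}+\hat Z^-_{B_t},\;Z_{A_t}+\hat Z_{B_t},\;A_t\Big)_{t\geq0}.
\end{equation}
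\end{theorem}

In particular, \eqref{E:sde} is weakly well posed as soon as $X^-$ has paths of unbounded variation.

A L\'evy process is \emph{spectrally negative} if it has no positive jumps and its paths are not decreasing. If $X^\pm$ are of this type, write $\psi_\pm(\theta)=\log\e[\ee^{\theta X_1^\pm}]$ for $\theta\geq0$, and let $\Phi_-$ be the right inverse of $\psi_-$. Let $W_+$ be the scale function of $X^+$: it vanishes on $(-\infty,0)$ and has Laplace transform $1/\psi_+$.

\begin{corollary}\label{C:sn}
Let $X^+$ and $X^-$ be spectrally negative. Then uniqueness in law always holds. A weak solution exists for every $x$ unless $X^+$ has a Gaussian component and $X^-$ has bounded variation. If $\psi_+'(0+)>0$, then every weak solution satisfies, for $\lambda>0$,
$$
\e\Big[\ee^{-\lambda\int_0^\infty \ind_{\{U_s<0\}}\dd s}\Big]
=\psi_+'(0+)\,\Phi_-(\lambda)\int_0^\infty \ee^{-\Phi_-(\lambda)z}\,W_+(x+z)\,\dd z .
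$$
\end{corollary}

When $X^+-X^-$ is a linear drift, \eqref{E:sde} is the refracted equation. Kyprianou and Loeffen \cite{KL} solved it in the spectrally negative case, and Noba \cite{Noba} treated further cases. Much less was known when the two L\'evy measures differ. Noba and Yano \cite{NY} considered \eqref{E:sde} for independent spectrally negative processes. In the case of unbounded variation they built a process from excursions instead, and left existence and uniqueness for the equation open. Imkeller and Willrich \cite{IW} proved existence for the associated martingale problem under a Hartman--Wintner condition on both processes, without uniqueness. Theorem~\ref{T:weak} settles the weak form of both problems.

We next turn to strong solutions. Let $1<\alpha<2$ and $-1\leq\beta\leq1$, and let $L$ be the stable process with exponent
$$
\Psi_L(\theta)=|\theta|^\alpha\big(1-\ii\beta\tan(\pi\alpha/2)\operatorname{sgn}\theta\big).
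$$
It is spectrally negative when $\beta=-1$.

\begin{theorem}\label{T:strong}
Let $X=(X^+,X^-)=(\sigma_+L^+,\sigma_-L^-)$, where $\sigma_\pm>0$ and $L^\pm$ are copies of $L$ that are either independent or identical. Let $x\in\reals$. If
\begin{equation}\label{E:criterion}
\beta(\sigma_+-\sigma_-)\geq0 ,
\end{equation}
then pathwise uniqueness holds for \eqref{E:sde} and there is a strong solution. Otherwise, pathwise uniqueness fails and there is no strong solution.
\end{theorem}

With independent copies, $\beta=-1$ and $\sigma_+>\sigma_-$, this shows that the equation of \cite{NY} need not have a strong solution. We do not have a criterion for strong existence for general L\'evy pairs.

With identical copies, the equation reads $\dd U=\sigma(U_-)\,\dd L$, where $\sigma$ takes two positive values. For Brownian noise such an equation is always pathwise unique \cite{Nakao,LeGall}, and so is the related perturbed Tanaka equation \cite{Prokaj}. The same is true for symmetric stable noise \cite{BO}. Theorem~\ref{T:strong} shows that Nakao's theorem fails for every asymmetric stable process with $1<\alpha<2$: one arbitrarily small step in the wrong direction is enough. The interplay between skewness and monotonicity appears in the sufficient conditions of \cite{LM,Fournier} for H\"older coefficients. The counterexample in \cite{BBC} has symmetric noise and a very rough coefficient.

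Our starting point is an idea of Landriault, Renaud and Zhou \cite{LRZ}. To compute the occupation time of a half-line, they place it between two clocks, which treat an $\epsilon$-neighbourhood of $0$ in opposite ways, and they show that the two Laplace transforms have the same limit. In \eqref{E:sde} the occupation time is itself the unknown, since it determines how long each regime is used. We bound it by two explicit clocks, and Theorem~\ref{T:weak} follows when the bounds meet. For Theorem~\ref{T:strong}, we let an overestimating and an underestimating clock steer two processes with the same noise. They have the same limit in law, but they stay apart when \eqref{E:criterion} fails.

Other ingredients have precedents too. When $X^+=X^-$, the law \eqref{E:clock} of the occupation time is the quantile identity of Wendel and Dassios \cite{Wendel,Dassios}; see \cite{BCY} for pathwise versions. The discrete-time analogue of \eqref{E:sde} was analysed by Wiener--Hopf methods in \cite{Kemperman}, and running L\'evy processes on complementary clocks is familiar from bandit problems \cite{KM}. In Section~\ref{S:strong} we use the interpolation argument of \cite{LeGall} and a smoothing of the test function $|y|^{\alpha-1}$ of \cite{Komatsu}.

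Section~\ref{S:prelim} collects the tools. Theorems~\ref{T:weak} and~\ref{T:strong} are proved in Sections~\ref{S:weak} and~\ref{S:strong}, and Corollary~\ref{C:sn} in Section~\ref{S:cor}. Section~\ref{S:appl} contains the applications.

\section{Fluctuation theory and time changes}\label{S:prelim}

We use the following classical facts about a real L\'evy process $\xi$ that is neither compound Poisson nor zero; see \cite[Chapters I and VI]{Bertoin} and \cite[Chapters 6 and 7]{Kyprianou}.
\begin{itemize}
\item[(F1)] Almost surely, $\xi_t\neq0$ for almost every $t$. Hence $\xi$ is regular in at least one direction. It is regular in both if it has unbounded variation.
\item[(F2)] If $\xi$ is regular upwards, its supremum at an independent exponential time has no atoms. Indeed, this variable is infinitely divisible with an infinite L\'evy measure, and \cite[Theorem 27.4]{Sato} applies.
\item[(F3)] By duality, $\p\{\xi_b=\sup_{u\leq b}\xi_u\}=\p\{\inf_{u\leq b}\xi_u=0\}$. This is zero for all $b>0$ if $\xi$ is regular downwards, and positive for small $b$ otherwise.
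\item[(F4)] If $\xi$ creeps downwards, it does so across every negative level with positive probability, and it is regular downwards.
\end{itemize}

A \emph{rule} is a predictable process $p$ with values in $\{0,1\}$. We associate with it
$$
A^p_t=\int_0^tp_s\,\dd s,\quad B^p_t=t-A^p_t,\quad Y^p_t=\int_0^tp_s\,\dd X_s,\quad \hat Y^p_t=X_t-Y^p_t,
$$
$$
U^p_t=x+\int_0^tp_s\,\dd X^+_s+\int_0^t(1-p_s)\,\dd X^-_s .
$$
For $\epsilon\geq0$, the rule is \emph{$\epsilon$-admissible} if, almost surely and for almost every $t$, we have $p_t=1$ when $U^p_t>\epsilon$ and $p_t=0$ when $U^p_t<-\epsilon$. A weak solution of \eqref{E:sde} is of the form $U^p$ with a $0$-admissible rule.

Admissible rules exist for every $\epsilon>0$. Let $\tau_0=0$ and
\begin{equation}\label{E:tau}
\tau_{k+1}=\inf\big\{t>\tau_k\colon |X^+_t-X^+_{\tau_k}|\vee|X^-_t-X^-_{\tau_k}|\geq\epsilon\big\},
\end{equation}
so that $\tau_k\to\infty$. The rule defined recursively by $p=\ind_{\{U^p_{\tau_k}\geq0\}}$ on $(\tau_k,\tau_{k+1}]$ is $\epsilon$-admissible.

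The next lemma is a version of Knight's theorem; compare \cite{Kallenberg}.

\begin{lemma}\label{L:knight}
Let $p$ be a rule and $t_0>0$. There are independent copies $Z,\hat Z$ of $X$ such that $Y^p_t=Z_{A^p_t}$ and $\hat Y^p_t=\hat Z_{B^p_t}$ for $t\leq t_0$. Moreover, $Z$ is a L\'evy process in a right-continuous filtration $(\mathcal G_a)$ for which $\hat Z$ is $\mathcal G_0$-measurable and each $A^p_t$, $t\leq t_0$, is a stopping time. The same holds with $(Z,A^p)$ and $(\hat Z,B^p)$ exchanged.
\end{lemma}

\begin{proof}
After $t_0$, let $p$ alternate between $0$ and $1$ on unit intervals, so that both clocks tend to infinity. Put $\gamma(a)=\inf\{t\colon A^p_t>a\}$ and $Z_a=Y^p_{\gamma(a)}$. Define $\hat Z$ from $B^p$ and $\hat Y^p$ in the same way. For fixed $t$, the process $p$ vanishes almost everywhere on $(t,\gamma(A^p_t)]$, so its integral against $X$ over this interval is zero. Thus $Y^p_t=Z_{A^p_t}$ almost surely, and for all $t$ at once by right-continuity. The same goes for $\hat Z$.

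Let $f,g$ be left-continuous $\reals^m$-valued step functions with compact support, and let $H=pf(A^p)+(1-p)g(B^p)$. The local martingale
$$
M_t=\exp\Big(\ii\int_0^tH_s\cdot\dd X_s+\int_0^t\Psi(H_s)\,\dd s\Big)
$$
is bounded, and
$$
M_\infty=\exp\Big(\ii\int f\cdot\dd Z+\ii\int g\cdot\dd\hat Z+\int_0^\infty\big(\Psi(f(u))+\Psi(g(u))\big)\dd u\Big).
$$
The identity $\e[M_\infty]=1$ gives the law of $(Z,\hat Z)$. If $f$ vanishes on $[0,a]$ and $\zeta$ is bounded and $\mathcal F_{\gamma(a)}$-measurable, then $\e[\zeta M_\infty]=\e[\zeta M_{\gamma(a)}]$ does not depend on $f$. Hence the increments of $Z$ after $a$ are independent of $\mathcal F_{\gamma(a)}\vee\sigma(\hat Z)$. Take for $(\mathcal G_a)$ the right-continuous version of this filtration, and note that $\{A^p_t\leq a\}=\{\gamma(a)\geq t\}$.
\end{proof}

\section{Proof of Theorem~\ref{T:weak}}\label{S:weak}

We first trap the clock of any admissible rule between an underestimate and an overestimate. For $\epsilon\geq0$, let
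$$
\low^\epsilon_t=\int_0^t\ind_{\{F(a,t-a)>\epsilon\}}\,\dd a,\qquad
\up^\epsilon_t=\int_0^t\ind_{\{F(a,t-a)\geq-\epsilon\}}\,\dd a ,
$$
so that $A=\up^0$. The function $F$ is nonincreasing in $a$ and nondecreasing in $b$. Therefore $\low^\epsilon_t$ and $\up^\epsilon_t$ are nondecreasing in $t$. The substitution $b=t-a$ shows that $t-\low^\epsilon_t$ and $t-\up^\epsilon_t$ are nondecreasing too. In particular, all these functions are $1$-Lipschitz.

\begin{lemma}\label{L:sandwich}
Let $p$ be $\epsilon$-admissible, and build $F$ from the processes of Lemma~\ref{L:knight}. Then $\low^\epsilon_t\leq A^p_t\leq\up^\epsilon_t$ for $t\leq t_0$.
\end{lemma}

\begin{proof}
Let $a+b=t$. Suppose that $F(a,b)>\epsilon$ and $A^p_t<a$, so that $B^p_t>b$. Choose $b'\leq b$ with $x+I_a+\hat Z^-_{b'}>\epsilon$. By right-continuity, this inequality persists on an interval $[b',b'']$ with $b'<b''<B^p_t$. If $s\leq t$ and $B^p_s\in[b',b'']$, then
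$$
U^p_s=x+Z^+_{A^p_s}+\hat Z^-_{B^p_s}\geq x+I_a+\hat Z^-_{B^p_s}>\epsilon .
$$
By admissibility, $\dd B^p$ gives no mass to these times. But it gives them mass $b''-b'$, a contradiction. Hence $F(a,b)>\epsilon$ implies $A^p_t\geq a$. In the same way, $F(a,b)<-\epsilon$ implies $A^p_t\leq a$. Since $a\mapsto F(a,t-a)$ is nonincreasing, the lemma follows.
\end{proof}

\subsection{Uniqueness if (R) holds}

Let $\mathbf e,\mathbf e'$ be standard exponential variables, independent of each other and of $(Z,\hat Z)$. By (R) and (F2), one of the independent variables $I_{\mathbf e}$ and $S_{\mathbf e'}$ has no atoms. Thus $\p\{F(\mathbf e,\mathbf e')=0\}=0$, and the zero set of $F$ is almost surely Lebesgue-null. It follows that $\low^0_t=\up^0_t$ for almost every $t$, and then for every $t$ by continuity. Consequently, almost surely,
\begin{equation}\label{E:meet}
\lim_{\epsilon\to0}\low^\epsilon_t=\low^0_t=A_t=\lim_{\epsilon\to0}\up^\epsilon_t,\qquad t\geq0 .
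\end{equation}
For a weak solution, Lemma~\ref{L:sandwich} with $\epsilon=0$ now gives $A^p=A$ on $[0,t_0]$. As $t_0$ is arbitrary, this proves \eqref{E:law} and uniqueness in law.

The same bounds give a stability property.

\begin{lemma}\label{L:stable}
Assume \textup{(R)}. For each $\epsilon>0$, let $p=p(\epsilon)$ be an $\epsilon$-admissible rule. As $\epsilon\to0$, the finite-dimensional distributions of $(A^p,Y^p,\hat Y^p)$ converge to those of $(A,Z_A,\hat Z_B)$.
\end{lemma}

\begin{proof}
For each $\epsilon$, use the processes of Lemma~\ref{L:knight}, and let $t\leq t_0$. Both $A^p_t$ and $A_t$ lie in $[\low^\epsilon_t,\up^\epsilon_t]$. The law of the length of this interval does not depend on $p$, and by \eqref{E:meet} the length tends to $0$ in probability. Both are $(\mathcal G_a)$-stopping times, since $A_t=t\wedge\inf\{a\leq t\colon F(a,t-a)<0\}$. The strong Markov property at their minimum gives, for $\delta,\eta>0$,
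$$
\p\{|Z_{A^p_t}-Z_{A_t}|>\eta\}\leq\p\{\up^\epsilon_t-\low^\epsilon_t>\delta\}+\p\Big\{\sup_{a\leq\delta}|Z_a|>\eta\Big\}.
$$
Let $\epsilon\to0$ and then $\delta\to0$. The argument for $\hat Z$ is the same.
\end{proof}

\subsection{Existence if (R) holds}

Put $Y=Z_A$, $\hat Y=\hat Z_B$ and $U=x+Y^++\hat Y^-$. We claim that \eqref{E:sde} has a weak solution from $x$ if and only if
\begin{equation}\label{E:nostick}
\int_0^\infty\ind_{\{U_t=0\}}\,\dd B_t=0\quad\text{almost surely.}
\end{equation}
Necessity follows from \eqref{E:law}. For sufficiency, we first locate the measures $\dd A$ and $\dd B$. Let
$$
T(b)=\inf\{a\geq0\colon F(a,b)<0\},
$$
which is the first passage time of $Z^+$ below $-x-S_b$. It is nondecreasing in $b$, and $B_t$ is the Lebesgue measure of $\{b\geq0\colon b+T(b)\leq t\}$. So $\dd B$ is the image of the Lebesgue measure on $\{T<\infty\}$ under $b\mapsto b+T(b)$. At time $t=b+T(b)$ we have $(A_t,B_t)=(T(b),b)$, and
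\begin{equation}\label{E:split}
U_t=\big(x+S_b+Z^+_{T(b)}\big)+\big(\hat Z^-_b-S_b\big).
\end{equation}
Both brackets are nonpositive, so $\dd B$ is carried by $\{U\leq0\}$. Since $A=\low^0$, the symmetric argument shows that $\dd A$ is carried by $\{U\geq0\}$. Under \eqref{E:nostick}, we therefore have
\begin{equation}\label{E:dA}
\dd A_t=\ind_{\{U_{t-}\geq0\}}\,\dd t,\qquad \dd B_t=\ind_{\{U_{t-}<0\}}\,\dd t .
\end{equation}

Next, for any rule $p$ and any $\theta,\theta'\in\reals^m$, the process
$$
\exp\big(\ii\theta\cdot Y^p_t+\ii\theta'\cdot\hat Y^p_t+\Psi(\theta)A^p_t+\Psi(\theta')B^p_t\big)
$$
is a martingale, bounded on bounded time intervals. By Lemma~\ref{L:stable}, applied to the rules given after \eqref{E:tau}, the same is true for $(A,Y,\hat Y)$ in its own filtration. Taking $\theta=\theta'$ shows that $X:=Y+\hat Y$ is a L\'evy process with exponent $\Psi$ in this filtration. Taking $\theta'=0$ shows that $Y$ is a semimartingale whose characteristics are $A_t$ times the triplet of $X$ \cite[Theorem II.2.42]{JS}. The same holds for $\hat Y$ and $B$. By \eqref{E:dA},
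$$
\int_0^t\ind_{\{U_{s-}<0\}}\,\dd Y_s=0,\qquad\int_0^t\ind_{\{U_{s-}\geq0\}}\,\dd\hat Y_s=0 .
$$
Hence $Y=\int\ind_{\{U_-\geq0\}}\dd X$ and $\hat Y=\int\ind_{\{U_-<0\}}\dd X$. So $U$ solves \eqref{E:sde}, and the claim is proved.

It remains to decide when \eqref{E:nostick} holds. Let $c(y)$ be the probability that the first passage of $X^+$ below $-y$ occurs in finite time and at position $-y$. Note that $c(y)=0$ for $y<0$. By \eqref{E:split} and the independence of $Z$ and $\hat Z$,
$$
\e\int_0^\infty\ind_{\{U_t=0\}}\,\dd B_t=\int_0^\infty\e\Big[c(x+S_b);\ \hat Z^-_b=S_b\Big]\dd b .
$$
If $X^-$ is regular downwards, this vanishes by (F3). Suppose it is not. Then $X^-$ is regular upwards by (F1), so $S_b>0$ almost surely for $b>0$. Also, $x+S_b\neq0$ almost surely for almost every $b$, by (F2). If $X^+$ does not creep downwards, the integral vanishes for every $x$. If it does, the integral is positive for $x=0$, by (F3) and (F4). Thus, under (R), existence for every $x$ is equivalent to (E).

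\subsection{Conclusion of the proof}

Suppose that (R) fails. Then $X^+$ is not regular downwards, so (E) holds by (F4). We must prove existence for every $x$, and non-uniqueness for some $x$.

From a nonnegative position, follow $X^+$ until the first passage below $0$. The position is then strictly negative, by irregularity and the strong Markov property. From a negative position, follow $X^-$ until the process enters $[0,\infty)$. The phases of the first kind last at least as long as independent copies of the first passage time of $X^+$ below $0$, which is positive. So the phases do not accumulate, and we obtain a solution for every $x$.

For $x=0$ there is a second solution: follow $X^-$ until its first passage above $0$, and then continue as before. This first phase has positive length, because $X^-$ is not regular upwards. By (F1), the process is negative at almost every time of that phase, so \eqref{E:sde} holds. The first solution is nonnegative on an initial interval and the second is not, so their laws differ. \qed

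\section{Proof of Theorem~\ref{T:strong}}\label{S:strong}

Here (E) and (R) hold, by (F1). We need an estimate on occupation times and a test function.

\begin{lemma}\label{L:occ}
Fix $x\in\reals$ and $t>0$. There are $c_t,C_t\in(0,\infty)$ with the following property. If $H$ is predictable with values in $[0,1]$ and $N=x+\int H\,\dd X^++\int(1-H)\,\dd X^-$, then $\e\sup_{r\leq t}|N_r|\leq C_t$ and
$$
c_t\,\epsilon\leq\e\int_0^t\ind_{\{|N_r|\leq\epsilon\}}\,\dd r\leq C_t\,\epsilon,\qquad0<\epsilon\leq1 .
$$
\end{lemma}

\begin{proof}
For $h\in[0,1]$, the process $hX^++(1-h)X^-$ has exponent $s(h)\Psi_L$. Here $s(h)=(h\sigma_+)^\alpha+((1-h)\sigma_-)^\alpha$ for independent copies, and $s(h)=(h\sigma_++(1-h)\sigma_-)^\alpha$ for identical ones. In both cases $0<s_0\leq s\leq s_1<\infty$ for some constants $s_0,s_1$.

Put $\Gamma_r=\int_0^rs(H_v)\,\dd v$. The process $\exp(\ii\theta N_r+\Psi_L(\theta)\Gamma_r)$ is a martingale. By optional stopping at the inverse of $\Gamma$, we have $N_r=x+L'_{\Gamma_r}$ for a copy $L'$ of $L$. This gives the first bound. It also shows that the occupation time in the statement lies between
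$$
\frac1{s_1}\int_0^{s_0t}\ind_{\{|x+L'_r|\leq\epsilon\}}\,\dd r\quad\text{and}\quad\frac1{s_0}\int_0^{s_1t}\ind_{\{|x+L'_r|\leq\epsilon\}}\,\dd r .
$$
The density of $L_r$ is $r^{-1/\alpha}f(r^{-1/\alpha}\,\cdot)$, where $f$ is bounded, continuous and strictly positive. Since $\alpha>1$, both estimates follow.
\end{proof}

The process $\Delta=X^+-X^-$ has exponent $w\theta^\alpha$ for $\theta>0$, for some $w\in\mathbb C$. Put $w_L=1+\ii\beta|\tan(\pi\alpha/2)|$. For independent copies, $w=\sigma_+^\alpha w_L+\sigma_-^\alpha\overline{w_L}$. For identical copies, $w$ is $|\sigma_+-\sigma_-|^\alpha$ times $w_L$ or $\overline{w_L}$, according as $\sigma_+\geq\sigma_-$ or not. We discard the trivial case $\Delta=0$. Then $\re w>0$, and \eqref{E:criterion} is equivalent to $\im w\geq0$.

For $\epsilon>0$, let $\varphi_\epsilon(y)=\re\,(\epsilon-\ii y)^{\alpha-1}$. This function is even, has bounded first and second derivatives, and satisfies
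\begin{equation}\label{E:phi}
\cos\big(\pi(\alpha-1)/2\big)|y|^{\alpha-1}\leq\varphi_\epsilon(y)\leq\epsilon^{\alpha-1}+|y|^{\alpha-1}.
\end{equation}
With $\kappa=(\alpha-1)/\Gamma(2-\alpha)$, we have
$$
(\epsilon-\ii y)^{\alpha-1}=\kappa\int_0^\infty\big(1-\ee^{-\theta\epsilon}\ee^{\ii\theta y}\big)\theta^{-\alpha}\,\dd\theta .
$$
The generator of $\Delta$ multiplies $\ee^{\ii\theta y}$ by $-w\theta^\alpha$. It therefore maps $\varphi_\epsilon$ to
$$
g_\epsilon(y)=\kappa\re\frac{w}{\epsilon-\ii y}=\kappa\,\frac{\epsilon\re w-y\im w}{\epsilon^2+y^2}.
$$

Let $p,p'$ be two rules. Write $U=U^p$, $V=U^{p'}$ and $D=U-V=\int(p-p')\,\dd\Delta$. It\^o's formula and the evenness of $\varphi_\epsilon$ give
\begin{equation}\label{E:ito}
\e[\varphi_\epsilon(D_t)]=\epsilon^{\alpha-1}+\e\int_0^t\ind_{\{p_r\neq p'_r\}}\,g_\epsilon\big((p_r-p'_r)D_r\big)\,\dd r .
\end{equation}
The local martingale in this formula is a martingale, because $g_\epsilon$ is bounded and $\sup_{r\leq t}|D_r|$ is integrable. Finally, let
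$$
m_\epsilon(r)=\int_0^1\ind_{\{|uU_r+(1-u)V_r|\leq\epsilon\}}\,\dd u .
$$
Lemma~\ref{L:occ} with $H=up+(1-u)p'$, integrated over $u$, yields
\begin{equation}\label{E:m}
c_t\leq\frac1\epsilon\,\e\int_0^tm_\epsilon(r)\,\dd r\leq C_t,\qquad0<\epsilon\leq1 .
\end{equation}

\subsection{Proof if $\beta(\sigma_+-\sigma_-)\geq0$}

Let $U$ and $V$ be two solutions with the same $x$ and the same noise. By Lemma~\ref{L:occ}, they spend no time at $0$. So, for almost every $r$, we have $p_r\neq p'_r$ exactly when $U_rV_r<0$, and then $(p_r-p'_r)D_r=|D_r|$. At such a time, $m_\epsilon(r)/\epsilon\to2/|D_r|$ as $\epsilon\to0$. By \eqref{E:m} and Fatou's lemma,
$$
\e\int_0^t\frac{\ind_{\{U_rV_r<0\}}}{|D_r|}\,\dd r<\infty .
$$
Since $\im w\geq0$, we have $g_\epsilon(|D_r|)\leq\kappa\,\epsilon\re w/(\epsilon^2+D_r^2)$. This bound is at most $\kappa\re w/(2|D_r|)$, and it tends to $0$ with $\epsilon$. By \eqref{E:phi}, \eqref{E:ito} and dominated convergence, $\e|D_t|^{\alpha-1}=0$ for every $t$. This is pathwise uniqueness. Together with Theorem~\ref{T:weak}, it gives a strong solution by the Yamada--Watanabe theorem \cite{Kurtz}.

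\subsection{Proof if $\beta(\sigma_+-\sigma_-)<0$}

Now $\im w<0$. Fix $0<\epsilon\leq1$. We construct two processes $U^\epsilon=U^p$ and $V^\epsilon=U^{p'}$, of which the higher one overestimates its time above $0$ and the lower one underestimates it. At each time $\tau_k$ of \eqref{E:tau}, rank the two processes, with $U^\epsilon$ as the higher one in case of a tie. On $(\tau_k,\tau_{k+1}]$:
\begin{itemize}
\item the higher process follows $X^+$ if its position at $\tau_k$ is at least $-2\epsilon$, and follows $X^-$ otherwise;
\item the lower process follows $X^-$ if its position at $\tau_k$ is at most $2\epsilon$, and follows $X^+$ otherwise.
\end{itemize}
Each process moves by less than $\epsilon$ during $[\tau_k,\tau_{k+1})$, so both rules are $3\epsilon$-admissible.

Let $r\in(\tau_k,\tau_{k+1})$. If $p_r=p'_r$, then at time $\tau_k$ both processes were above $2\epsilon$ or both were below $-2\epsilon$. Hence $m_\epsilon(r)=0$. If $p_r\neq p'_r$, then the higher process follows $X^+$ and the lower one follows $X^-$. Hence $(p_r-p'_r)D_r\geq-2\epsilon$. In all cases,
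$$
m_\epsilon(r)\leq\min\Big(1,\frac{2\epsilon}{|D_r|}\Big)\leq\frac{3\epsilon}{\epsilon+|D_r|},
$$
so the lower bound in \eqref{E:m} gives
$$
\e\int_0^t\frac{\ind_{\{p_r\neq p'_r\}}}{\epsilon+|D_r|}\,\dd r\geq\frac{c_t}3 .
$$
Choose $K\geq1$ with $K\re w\geq5|\im w|$. For $y\geq-2\epsilon$,
$$
g_{K\epsilon}(y)\geq\kappa|\im w|\,\frac{5\epsilon+y}{K^2\epsilon^2+y^2}\geq\frac{\kappa|\im w|}{K^2(\epsilon+|y|)} .
$$
Applying \eqref{E:phi} and \eqref{E:ito} with $K\epsilon$ in place of $\epsilon$, we obtain
\begin{equation}\label{E:apart}
\e|U^\epsilon_t-V^\epsilon_t|^{\alpha-1}\geq\frac{\kappa|\im w|\,c_t}{3K^2}>0,\qquad 0<\epsilon\leq1 .
\end{equation}

Suppose that a strong solution $U$ exists, and build $U^\epsilon$ and $V^\epsilon$ from its noise $X$. Fix $\eta>0$. Since $U_t$ is a measurable function of $X$, there is a continuous function $G$ of finitely many values of $X$ with $\e[|U_t-G|\wedge1]<\eta$. By Lemma~\ref{L:stable} and \eqref{E:law}, the pair $(U^\epsilon_t,G)$ converges in law to $(U_t,G)$. Hence
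$$
\limsup_{\epsilon\to0}\e[|U^\epsilon_t-U_t|\wedge1]\leq2\eta .
$$
So $U^\epsilon_t\to U_t$ in probability, and likewise $V^\epsilon_t\to U_t$. These variables are bounded in $L^1$ by Lemma~\ref{L:occ}, and $\alpha-1<1$. Therefore the left-hand side of \eqref{E:apart} tends to $0$, a contradiction.

Thus there is no strong solution. As a weak solution exists, pathwise uniqueness fails by the Yamada--Watanabe theorem. \qed

\section{Proof of Corollary~\ref{C:sn}}\label{S:cor}

A spectrally negative process is regular upwards. It is regular downwards if and only if it has unbounded variation, and it creeps downwards if and only if it has a Gaussian component; see \cite{Kyprianou}. So the first two assertions follow from Theorem~\ref{T:weak}.

By \eqref{E:law}, the total time spent below $0$ has the law of $B_\infty$. This is the length of the interval
$$
\{b\geq0\colon T(b)<\infty\}=\{b\geq0\colon x+I_\infty+S_b<0\}.
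$$
If $\mathbf e_\lambda$ is an independent exponential time with rate $\lambda$, then
$$
\e\big[\ee^{-\lambda B_\infty}\big]=\p\{\mathbf e_\lambda>B_\infty\}=\p\{x+I_\infty+S_{\mathbf e_\lambda}\geq0\}.
$$
The variable $S_{\mathbf e_\lambda}$ is exponential with rate $\Phi_-(\lambda)$, and $\p\{I_\infty\geq-y\}=\psi_+'(0+)W_+(y)$ for $y\in\reals$ \cite[Chapter 8]{Kyprianou}. Integrating over the value of $S_{\mathbf e_\lambda}$ gives the formula. \qed

\section{Applications}\label{S:appl}

\subsection{L\'evy-type operators with discontinuous coefficients}

Let $\mathcal L^\pm$ be the generators of $X^\pm$, and let
$$
\mathcal Lf=\ind_{[0,\infty)}\mathcal L^+f+\ind_{(-\infty,0)}\mathcal L^-f,\qquad f\in C_b^2(\reals).
$$
By It\^o's formula, a weak solution of \eqref{E:sde} solves the martingale problem for $\mathcal L$. Conversely, let $U$ solve the martingale problem, and put $p=\ind_{\{U_-\geq0\}}$. Take copies $N^\pm$ of $X^\pm$, independent of each other and of $U$. The pair
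$$
\Big(\int p\,\dd U+\int(1-p)\,\dd N^+,\ \int(1-p)\,\dd U+\int p\,\dd N^-\Big)
$$
has the same characteristics as $(N^+,N^-)$. So it is a L\'evy process, and $U$ solves \eqref{E:sde} with this noise. Hence the martingale problem for $\mathcal L$ is well posed if and only if (E) and (R) hold.

Now cut $\reals$ into finitely many intervals, and put on each the generator of a L\'evy process that is regular in both directions. Near any point, the resulting operator agrees with a translate of an operator of the above form. Its martingale problem is therefore well posed, by localization \cite[Section 4.6]{EK}. An example is the stable-like operator $-(-\partial_x^2)^{\alpha(x)/2}$, where $\alpha$ is any right-continuous step function with finitely many steps and values in $(0,2]$. The classical theorem of Bass \cite{Bass} requires a continuous index.

Theorem~\ref{T:weak} also covers two L\'evy processes in $\reals^d$ switched along a hyperplane. Take for $X$ the pair of these processes, and for $X^\pm$ their normal components. The tangential part of a solution is then a stochastic integral determined by $(U,X)$. So (E) and (R), imposed on the normal components, are again the exact conditions for existence and uniqueness.

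\subsection{Insurance risk models}

Let $U$ be the surplus of an insurer who changes both its premium rate and its reinsurance treaty while in deficit. The two regimes are then spectrally negative processes with different L\'evy measures, and Corollary~\ref{C:sn} tells us when the model is well defined.

Suppose that ruin is declared when an independent Poisson inspection of rate $\lambda$ finds a negative surplus. This is the Parisian ruin with exponential delays discussed in \cite{LRZ}. If $x=0$ and $\psi_+'(0+)>0$, Corollary~\ref{C:sn} shows that the probability of ruin is
$$
1-\frac{\psi_+'(0+)\,\Phi_-(\lambda)}{\psi_+(\Phi_-(\lambda))}.
$$
For $X^+=X^-$ this is the formula of \cite{LRZ}, and for regimes that differ by a drift it is that of \cite{KPP}.

Finally, let the claims be modelled by a compensated spectrally negative stable process, of which the insurer retains a share $\sigma_+$ when solvent and a smaller share $\sigma_->0$ in deficit. This is Theorem~\ref{T:strong} with identical copies and $\beta=-1$, and \eqref{E:criterion} fails. The law of the surplus is uniquely determined, but its path is not a function of the claims.

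\end{document}
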